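\documentclass[aps,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}
\newtheorem{result}{Result}

\begin{document}
\title{A Moment Formalism for Spacetime Metric Reconstruction behind the Photon Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abel inversion recovers a static, spherically symmetric metric from light deflection, provided that a relation between the metric functions is imposed and that no photon sphere is crossed. We develop a reconstruction that needs neither assumption. Its input is the Taylor series of the deflection angle, in the impact parameter and the speed of the probe, at a single scattering orbit. For a lens of positive mass, and under a mild nondegeneracy condition at the pericentre, we prove that this series determines both $g_{tt}$ and $g_{rr}$ from the pericentre out to infinity. This includes shells behind photon spheres, in which no scattered particle ever turns. The metric need not be analytic, and no field equations are used. The method converts the Taylor coefficients into the moments of a compactly supported measure. We check it on an exactly solvable lens and then apply it to stars of arbitrary compactness. A set of speeds bounded away from zero determines every star without a force-free core if and only if the set is infinite. The complete deflection data fail to determine a star exactly when it has a force-free core that extends into a shell without turning points.
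\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The bending of light has served as a measurement of spacetime geometry since the eclipse of 1919 \cite{Dyson}. Near the Sun the effect is small. A sufficiently compact body, however, has a photon sphere, around which rays can wind many times before they escape \cite{Virbhadra,Bozza}. If the body has no horizon, rays also cross this sphere and return \cite{Shaikh}. The structure that distinguishes such an ultracompact object from a black hole typically lies behind its photon sphere \cite{CardosoPani}, so it is natural to ask how much of that structure the returning rays reveal.

In the forward problem one starts from a metric
\begin{equation}\label{metric}
ds^2=-A(r)\,dt^2+B(r)\,dr^2+r^2d\Omega^2 ,
\end{equation}
where $G=c=1$. A test particle with asymptotic speed $v$, impact parameter $b$ and pericentre $r_0$ is deflected through the angle $\alpha$ given by
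\begin{equation}\label{forward}
\alpha+\pi=\int_{r_0}^{\infty}\frac{2vb\sqrt{B}\;dr}{r\sqrt{r^2/A-(1-v^2)r^2-v^2b^2}} .
\end{equation}
Light in vacuum has $v=1$. The case $v<1$ describes massive particles. It also describes light of frequency $\omega$ in a homogeneous plasma of plasma frequency $\omega_p$, with $v^2=1-\omega_p^2/\omega^2$ \cite{Kulsrud}.

Ghosh and Debnath \cite{GD} recently inverted Eq.~\eqref{forward} at $v=1$ by an Abel transformation, and obtained $A(r)$ from $\alpha(b)$ under the assumption $AB=1$. The technique goes back to Herglotz in seismology \cite{Herglotz}, and to Firsov and to Keller, Kay and Shmoys in potential scattering \cite{Firsov,KKS}. Bogdanov solved relativistic inverse problems at fixed energy, angular momentum or impact parameter for a static fluid sphere \cite{Bogdanov}. K\"alin and Porto applied Firsov's formula, energy by energy, to gravitational two-body scattering \cite{KP}.

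This approach has two limitations. First, null orbits are conformally invariant, so light fixes only one combination of $A$ and $B$. Since $r$ is already the areal radius, $AB=1$ is a physical restriction, and it fails inside ordinary stars. It can be avoided by repeating the inversion at a second speed. The second limitation is more serious. Abel inversion requires every radius to be the pericentre of some orbit, and hence requires $r^2/A$ to increase with $r$. Just behind an unstable photon sphere this fails for all speeds at once. Single-energy data are then ambiguous, as shown by Gerver and Markushevich for seismic low-velocity zones \cite{GM} and by Hendi, Henn and Leonhardt for central potentials \cite{HHL}. Modern uniqueness theorems exclude this situation by convexity or virial conditions \cite{SUV,Nicoleau}, or by taking the energy large \cite{Jollivet}. In gravity a large energy does not help, because it leads back to light rays.

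We therefore ask: \textit{can deflection angles determine the metric in a region that scattered particles cross, but in which none of them turns?} We show that they can, and that the data near one orbit $(v_*,b_*)$, with pericentre $r_*$, are enough:
$$
\boxed{\;
\underbrace{\partial_v^j\partial_b^k\,\alpha(v_*,b_*)}_{\text{all } j,k\ge0}
\;\longrightarrow\;
\underbrace{A(r),\ B(r)}_{\text{all } r\ge r_*}\;}
$$
The reference orbit may be a light ray, and it may cross any number of photon spheres. The metric is only assumed to be piecewise smooth, so the result is not an analytic continuation from the pericentre. To our knowledge, no earlier uniqueness theorem for deflection data covers such regions.

In place of Abel inversion we use a moment problem. We borrow from Refs.~\cite{Schmudgen,PS} the idea that a measure on an unbounded set can be fixed by the polynomials that are bounded on that set. Here the set is itself unknown, and the Taylor coefficients are finite parts of divergent integrals, so those theorems do not apply directly. Our counterexamples for stars adapt two classical constructions from X-ray tomography, namely objects invisible from finitely many directions and the nonuniqueness of the interior problem \cite{SSW,Natterer}.

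The paper is arranged as follows. Section~\ref{sec2} derives the moment identity, proves uniqueness and gives the reconstruction formulas. Section~\ref{sec3} treats an exactly solvable lens and the Schwarzschild metric, and then finds which data determine a star. Section~\ref{sec4} collects the conclusions.

\section{Construction}\label{sec2}

We call the metric \eqref{metric}, defined for $r>r_{\min}\ge0$, a \textit{lens} if it has the following two properties.
\begin{enumerate}
\item[(H1)] $A$ and $B$ are positive. They are smooth apart from finitely many interfaces, such as a stellar surface. Across an interface $A$ is $C^1$, and $B$ has finite, positive one-sided limits.
\item[(H2)] As $r\to\infty$, $B\to1$ and $r(1-A)\to2M$ for some $M>0$.
\end{enumerate}
The mass $M$ is not assumed to be known. Equalities involving $B$ are understood away from interfaces.

For a particle of mass $m$, energy $E$ and angular momentum $L$, we set
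\begin{gather}
s=\frac{m^2}{E^2}=1-v^2,\qquad u=\frac{L^2}{E^2}=v^2b^2,\nonumber\\
x=r^2,\qquad K(x)=\frac{x}{A},\qquad f(x)=\frac{\sqrt B}{x},
\end{gather}
with $0\le s<1$ and $u>0$. From now on a prime denotes $d/dx$. Equation~\eqref{forward} becomes
\begin{gather}
H(s,u)\equiv\frac{\alpha+\pi}{\sqrt u}=\int_{x_0}^\infty\frac{f(x)\,dx}{\sqrt{V(x;s,u)}},\label{H}\\
V(x;s,u)=K(x)-sx-u,\nonumber
\end{gather}
where the pericentre $x_0$ is the largest zero of $V$. Condition (H2) gives
\begin{equation}\label{asym}
K(x)-x\sim2M\sqrt x\qquad(x\to\infty).
\end{equation}

We call $x$ \textit{hidden} if $K(y)\le K(x)$ for some $y>x$. In that case $V(y)\le V(x)$ for every $(s,u)$, so $x$ is not the pericentre of any orbit. If $x$ is not hidden, it is the largest zero of $V$ for the light ray with $u=K(x)$.

We now fix a reference orbit $(s_*,u_*)$ with pericentre $x_*$, and write $V(x)$ for $V(x;s_*,u_*)$. The orbit is \textit{regular} if $x_*$ is not an interface and
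$$
\kappa\equiv V'(x_*)>0 .
$$
It is \textit{nondegenerate} if, in addition, some derivative of $K$ of order at least two is nonzero at $x_*$.

\subsection{From Taylor coefficients to moments}

Along the reference orbit we introduce
\begin{equation}
\xi=\frac{x}{V},\qquad\eta=\frac1V,\qquad d\mu=\frac{f\,dx}{\sqrt V}.
\end{equation}
The map $(x,V)\mapsto(\xi,\eta)$ is a homeomorphism of the open positive quadrant onto itself. It takes the graph of $V$ over $(x_*,\infty)$ to a curve $\Gamma$ that is closed in this quadrant, and we regard $\mu$ as a measure on $\Gamma$. Up to the factor $2/\sqrt{u_*}$, $d\mu$ is the azimuthal angle swept out by the particle. Thus $\mu$ is finite and its support in the quadrant is exactly $\Gamma$. The curve encodes $A$, and the density of $\mu$ then encodes $B$.

As $x\to\infty$ we have
\begin{equation}\label{endpoint}
(\xi,\eta)\to\Big(\frac1{1-s_*},\,0\Big),
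\end{equation}
whereas $\Gamma$ runs off to infinity at the pericentre.

We collect the Taylor coefficients of $H$ into a linear functional on polynomials in $\xi$ and $\eta$,
\begin{equation}\label{Lambda}
\Lambda[\xi^j\eta^k]=\frac{\partial_s^j\partial_u^kH(s_*,u_*)}{(1/2)_{j+k}},
\end{equation}
where $(1/2)_n=\frac12\cdot\frac32\cdots(n-\frac12)$. Formal differentiation of Eq.~\eqref{H} would give $\Lambda[\xi^j\eta^k]=\int\xi^j\eta^kd\mu$, but this integral diverges whenever $j+k\ge1$. We shall show that the formula is nevertheless correct for every polynomial that is bounded on $\Gamma$.

Choose an open interval $J\ni x_*$ such that the metric is smooth and $V'>0$ on its closure. Let $\chi\in C_c^\infty(J)$ equal $1$ near $x_*$, and split $f=\chi f+(1-\chi)f$ in Eq.~\eqref{H}. For $(s,u)$ near $(s_*,u_*)$, the second piece is integrated over a region where $V(x;s,u)\ge cx$ with a fixed $c>0$. It can be differentiated under the integral sign to all orders. Its contribution to $\Lambda[P]$ is therefore $\int(1-\chi)P\,d\mu$, for every polynomial $P$.

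For the first piece we use analytic continuation in the exponent \cite{GS}. For $\psi\in C_c^\infty(J)$ and $\mathrm{Re}\,\lambda>-1$, let
$$
I_\lambda[\psi]=\int_{x_0}^\infty\psi\,V^\lambda dx=\int_0^\infty t^\lambda\,\tilde\psi(t;s,u)\,dt .
$$
Here $t=V(x;s,u)$, and $\tilde\psi=\psi/\partial_xV$ is smooth in all its arguments and compactly supported in $t$. Integrating by parts $n$ times gives
$$
I_\lambda[\psi]=\frac{(-1)^n}{(\lambda+1)\cdots(\lambda+n)}\int_0^\infty t^{\lambda+n}\partial_t^n\tilde\psi\,dt .
$$
This continues $I_\lambda[\psi]$, together with its derivatives in $(s,u)$, analytically to all $\lambda$ other than the negative integers. The identities
\begin{gather*}
\partial_sI_\lambda[\psi]=-\lambda I_{\lambda-1}[x\psi],\qquad
\partial_uI_\lambda[\psi]=-\lambda I_{\lambda-1}[\psi],\\
I_{\lambda-1}[V\psi]=I_\lambda[\psi]
\end{gather*}
hold for $\mathrm{Re}\,\lambda>1$, and hence for all these $\lambda$. In particular $H$ is smooth near $(s_*,u_*)$. If $s_*=0$, its derivatives can be taken from the side $s\ge0$.

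Let $P=\sum p_{jk}\xi^j\eta^k$ have degree $d$. By these identities, the first piece contributes to $\Lambda[P]$ the amount
$$
\sum p_{jk}\,I_{-\frac12-j-k}[x^j\chi f]=I_{-\frac12-d}[\chi f\tilde P],
$$
where $\tilde P=\sum p_{jk}x^jV^{d-j-k}$ is smooth on $J$. If $P=\tilde P/V^d$ is bounded on $\Gamma$, then $\tilde P$ vanishes to order at least $d$ at $x_*$. Since $V$ has a simple zero there, $P$ extends to a smooth function of $x$ on $J$. The contribution is then $I_{-1/2}[\chi fP]=\int\chi P\,d\mu$. Adding the two pieces, we obtain
\begin{equation}\label{moment}
\boxed{\;\Lambda[P]=\int P\,d\mu\quad\text{if $P$ is bounded on $\Gamma$}.\;}
\end{equation}

To use this identity, call a polynomial $w(\xi,\eta)$ a \textit{weight} if it tends to zero along $\Gamma$ as $x\to x_*$. By the smooth extension just noted, $w=O(x-x_*)$. The map
$$
\Phi=(y_0,y_1,y_2)=(w,\,w\xi,\,w\eta)
$$
is therefore bounded on $\Gamma$. By Eq.~\eqref{moment}, the numbers $\Lambda[w^i(w\xi)^j(w\eta)^k]$ are the moments of the image measure $\Phi_*\mu$, which has compact support. By the Weierstrass approximation theorem, those with $j\ge1$ determine the signed measure $y_1\Phi_*\mu$. Where $w\ne0$ we have $y_1\neq0$, and $\Phi$ is inverted by $(\xi,\eta)=(y_1/y_0,y_2/y_0)$. Finally, the moments with $j\ge1$ involve only the Taylor series of $\partial_sH$. Hence, for each weight $w$,
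\begin{equation}\label{weight}
\boxed{\;\begin{gathered}\text{the Taylor series of $\partial_sH$ at $(s_*,u_*)$}\\ \text{determines $\mu$ on the set $\{w\ne0\}$.}\end{gathered}\;}
\end{equation}
The simplest weight comes from the tangent $\ell(x)=\kappa(x-x_*)$ to $V$ at the pericentre:
\begin{equation}\label{X}
X=1-\frac{\ell}{V}=1-\kappa(\xi-x_*\eta).
\end{equation}

\subsection{Uniqueness of the metric}

The weight \eqref{X} depends on the unknown numbers $x_*$ and $\kappa$, so we must first show that the data fix them. Consider two lenses, labelled $i=1,2$. Suppose that $(s_*,u_*)$ is regular for both, and that $\partial_sH_1$ and $\partial_sH_2$ have the same Taylor series there. We denote their pericentres by $x_i$, their tangents by $\ell_i$, and the polynomials \eqref{X} by $X_i$.

On $\Gamma_i$ the factor $X_i$ is $O(x-x_i)$, while every polynomial of degree one is $O(1/(x-x_i))$. Hence
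$$
U=X_1X_2
$$
is bounded on both curves, and it has a limit $a_i$ along $\Gamma_i$ at the pericentre. It follows that $(U-a_1)(U-a_2)$ is a weight for both lenses. By \eqref{weight}, $\mu_1$ and $\mu_2$ agree off its zero set. Comparing supports, we find that
\begin{equation}\label{alt}
\begin{gathered}
U\in\{a_1,a_2\}\ \text{at every point that lies}\\ \text{on exactly one of $\Gamma_1$ and $\Gamma_2$.}
\end{gathered}
\end{equation}

Suppose that $\ell_1\not\equiv\ell_2$, and label the lenses so that $x_1\ge x_2$. Then $V_1\ne V_2$ immediately to the right of $x_1$. Let $(x_1,\bar x)$, with $\bar x\le\infty$, be the maximal interval on which this holds. The arc of $\Gamma_i$ over $(x_i,\bar x)$ does not meet the other curve, so $U=a_i$ on it by \eqref{alt} and continuity. As $x\to\bar x$ the two arcs approach the same point of the $(\xi,\eta)$ plane. For $\bar x=\infty$ this is the point \eqref{endpoint}. Therefore $a_1=a_2\equiv a$.

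Now take any $x>x_1$ at which $V_1\ne V_2$. By \eqref{alt}, these two numbers are distinct roots of
$$
(1-a)V^2-(\ell_1+\ell_2)V+\ell_1\ell_2=0 .
$$
Since $\ell_1+\ell_2>0$, this forces $a\neq1$. At every such $x$ we thus have
\begin{align}
V_1+V_2&=\frac{\ell_1+\ell_2}{1-a},\label{sum}\\
(V_1-V_2)^2&=D(x)\equiv\frac{(\ell_1-\ell_2)^2+4a\ell_1\ell_2}{(1-a)^2},\label{diff}
\end{align}
where $D$ is a polynomial of degree at most two. There are two cases.

If $\bar x=\infty$, Eq.~\eqref{sum} says that $K_1+K_2-2x$ is an affine function of $x$. By Eq.~\eqref{asym} it is asymptotic to $2(M_1+M_2)\sqrt x$, which is impossible.

If $\bar x<\infty$, the $C^1$ function $V_1-V_2$ vanishes at $\bar x$. Equation~\eqref{diff}, used to the left of $\bar x$, then gives $D=\beta^2(x-\bar x)^2$ with $\beta>0$, and $|V_1'-V_2'|=\beta$ at $\bar x$. Hence $V_1\ne V_2$ also immediately to the right of $\bar x$. At each $x>\bar x$ the continuous function $|V_1-V_2|$ equals either $0$ or $\beta(x-\bar x)$, so it must equal $\beta(x-\bar x)$ throughout. This contradicts $V_1-V_2=O(\sqrt x)$.

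We conclude that $\ell_1\equiv\ell_2\equiv\ell$. The lenses have the same pericentre, and $X$ is a weight for both. By \eqref{weight}, $\mu_1=\mu_2$ off the line $X=0$. If $V_1(x)\neq V_2(x)$ at some $x>x_*$, both points would have to lie on this line, which gives $V_1(x)=\ell(x)=V_2(x)$, a contradiction. Thus $V_1=V_2\equiv V$ on $[x_*,\infty)$. Comparing densities, we also obtain $f_1=f_2$ wherever $V\ne\ell$.

It remains to treat the radii at which $V=\ell$. Suppose that the orbit is nondegenerate, and let $n\ge1$ be the least integer with $K^{(n+1)}(x_*)\ne0$. At the pericentre,
$$
X\eta^n=\frac{V-\ell}{V^{n+1}}\to\tau\equiv\frac{K^{(n+1)}(x_*)}{(n+1)!\,\kappa^{n+1}}\neq0 .
$$
Therefore
\begin{equation}\label{w2}
w=\tau-X\eta^n
\end{equation}
is a weight for both lenses, and it equals $\tau\ne0$ on the line $X=0$. By \eqref{weight}, the measures agree on this line as well. Since $\partial_sH=u^{-1/2}\partial_s\alpha$, we have proved our main result.

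\begin{result}\label{R1}
Let $(s_*,u_*)$ be a regular orbit of two lenses, and let $\partial_s\alpha_1$ and $\partial_s\alpha_2$ have the same Taylor series in $(s,u)$ there. Then the orbit has the same pericentre $r_*$ in both lenses, and $A_1=A_2$ for all $r\ge r_*$. If the orbit is nondegenerate for one of the lenses, then also $B_1=B_2$ for all $r\ge r_*$. If it is degenerate, $B_1=B_2$ at all $r>r_*$ where $V\neq\ell$.
\end{result}

The hypothesis holds if the two deflection angles have the same Taylor series in $(v,b)$. It also holds if they agree modulo $2\pi$ near the orbit, so winding numbers need not be known. The region $r\ge r_*$ cannot be enlarged, because a change of the metric supported strictly inside it does not affect nearby orbits.

\subsection{Reconstruction formulas}

Suppose first that $x_*$ and $\kappa$ have been found. Both $X$ and $Y=\eta X$ are bounded on $\Gamma$. Let $\nu$ be the image of $\mu$ in the $(X,Y)$ plane. By Eq.~\eqref{moment}, its Fourier transform is the everywhere convergent series
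\begin{equation}\label{fourier}
\boxed{\;\int e^{i(pX+qY)}d\nu=\sum_{j,k\ge0}\frac{(ip)^j(iq)^k}{j!\,k!}\,\Lambda[X^jY^k].\;}
\end{equation}
Each coefficient is a finite combination of derivatives of the deflection angle. The part of $\nu$ with $X\ne0$ and $Y\neq0$ is carried back to the part of $\mu$ with $V\ne\ell$ by
\begin{equation}\label{back}
V=\frac XY,\qquad x=x_*+\frac{X(1-X)}{\kappa Y}.
\end{equation}
The support of the resulting measure gives $V(x)$, and its density gives $d\mu/dx$. The metric follows:
\begin{equation}\label{AB}
\boxed{\;A=\frac{x}{V+s_*x+u_*},\qquad B=x^2V\Big(\frac{d\mu}{dx}\Big)^2 .\;}
\end{equation}
At any $x>x_*$ not reached in this way, $V=\ell$. There $B$ follows by continuity if these points contain no interval. Otherwise it is obtained, for a nondegenerate orbit, from the weight \eqref{w2}.

The pair $(x_*,\kappa)$ can be located by a positivity test. For a trial pair $(\tilde x,\tilde\kappa)$ with $\tilde\kappa>0$, form $\tilde\ell$, $\tilde X$ and $\tilde Y$ as above, and put $m_{jk}=\Lambda[\tilde X^j\tilde Y^k]$. We say that the pair passes if the $m_{jk}$ are the moments of a positive measure $\tilde\nu$ of compact support. This is equivalent \cite{Berg} to the conditions
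\begin{equation}\label{test}
\big(m_{j+j',\,k+k'}\big)\succeq0,\qquad|m_{jk}|\le C^{\,1+j+k}
\end{equation}
for some $C$, where the matrix has rows $(j,k)$ and columns $(j',k')$. The true pair passes by Eq.~\eqref{moment}.

Suppose that a false pair passes. Since $X$ is an affine function of $\tilde X$ and $\eta$, the product $X\tilde X$ is a polynomial in $\tilde X$ and $\tilde Y$. It is bounded on $\Gamma$ and has a limit $a$ at the pericentre. Put $w=(X\tilde X-a)^2$, which is $O((x-x_*)^2)$. Then $w$, $w\tilde X$ and $w\tilde Y$ are polynomials in $\tilde X,\tilde Y$ that are bounded on $\Gamma$, so they have the same joint moments under $\mu$ and under $\tilde\nu$. As in the derivation of \eqref{weight}, the image of $\mu$ in the $(\tilde X,\tilde Y)$ plane agrees with $\tilde\nu$ where $w\ne0$. For a false pair, however, $|\tilde Y|=|V-\tilde\ell|/V^2\to\infty$ at the pericentre, so the orbit leaves the support of $\tilde\nu$. Consequently $w=0$ just outside $x_*$, that is,
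$$
(V-\ell)(V-\tilde\ell)=aV^2 .
$$
The test \eqref{test} therefore singles out the true pair, unless the graph of $K(x)$ just outside $x_*$ lies on a conic, possibly a degenerate one. In that case Result~\ref{R1} still guarantees that only one pair belongs to a lens that reproduces the data. The whole procedure is
$$
\alpha\longrightarrow\Lambda\longrightarrow(x_*,\kappa)\longrightarrow\nu\longrightarrow\{A(r),B(r)\}.
$$

\section{Illustrative Examples}\label{sec3}

\subsection{An Exactly Solvable Lens}

We first check Eq.~\eqref{moment} in closed form. Take $A_\pm=(1\pm2M/r)^{-1}$, with $r>2M$ for the lower sign. In terms of $z=1/r$, Eq.~\eqref{forward} reads
\begin{gather}
\alpha_\pm+\pi=2\int_0^{z_\pm}\frac{\sqrt B\,dz}{\sqrt{(z_\pm-z)(z+z_\mp)}},\label{pm}\\
z_\pm=\frac{\sqrt{M^2+u(1-s)}\pm M}{u}.\nonumber
\end{gather}
For the upper sign and $B=1$, this gives
$$
H=\frac1{\sqrt u}\Big[\pi+2\arctan\frac{M}{\sqrt{u(1-s)}}\Big].
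$$
Set $M=1$ and choose the light ray $(s_*,u_*)=(0,3)$, for which $x_*=1$, $\kappa=2$ and $X=1-2\xi+2\eta$. Differentiating $H$, we find
$$
\Lambda[1]=\frac{4\pi}{3\sqrt3},\quad\Lambda[\xi]=\frac12,\quad\Lambda[\eta]=-\frac{4\pi}{9\sqrt3}-\frac16 .
$$
The last value is negative although $\eta>0$, so $\Lambda$ is not an integral against $\mu$ in general. For the bounded polynomial $X$ we obtain $\Lambda[X]=4\pi/(9\sqrt3)-4/3$. The orbit is $z=(1+2\cos\phi)/3$, and along it $X=-\frac13\tan^2(\phi/2)$. Hence
$$
\int X\,d\mu=-\frac{2}{3\sqrt3}\int_0^{2\pi/3}\tan^2\frac\phi2\,d\phi=\frac{4\pi}{9\sqrt3}-\frac43,
$$
in agreement with Eq.~\eqref{moment}.

The same family shows that the sign condition in (H2) cannot simply be omitted. Fix $0<z_0<1/(2M)$. Let $\rho(a)\ge0$ be smooth, equal to $1$ near $a=0$ and to $0$ for $a\ge z_0$. For both signs take
$$
\sqrt B=\frac2\pi\int_0^z\frac{\rho(a)\,da}{\sqrt{z^2-a^2}},
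$$
which is smooth, positive and equal to $1$ at large $r$. On the nonempty open set of orbits with $z_->z_0$, Eq.~\eqref{pm} becomes
$$
\alpha_\pm+\pi=\frac4\pi\int_0^{z_0}\rho(a)\,da\int_{J_\pm}\frac{dz}{\sqrt{Q}} .
$$
Here $Q=(z^2-a^2)(z_+-z)(z+z_-)$, $J_+=[a,z_+]$ and $J_-=[-z_-,-a]$. The function $Q^{-1/2}$ has a branch that is holomorphic off these two cuts and is $O(z^{-2})$ at infinity. By Cauchy's theorem the two inner integrals are equal. Thus two metrics of opposite mass have $\alpha_+=\alpha_-$ on an open set of nondegenerate orbits.

\subsection{The Schwarzschild Metric}

For the Schwarzschild metric,
$$
K=\frac{r^3}{r-2M},\qquad K''=\frac{M(6M-r)}{2r(r-2M)^3}.
$$
The only zero of $K''$ is simple, so every regular orbit is nondegenerate. By Result~\ref{R1}, a lens whose deflection agrees with the Schwarzschild deflection to all orders at one regular orbit is exactly Schwarzschild outside the pericentre of that orbit. The graph of $K$ lies on the irreducible cubic $x(K-x)^2=4M^2K^2$. It contains no arc of a conic, so the test \eqref{test} identifies the pericentre.

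\subsection{Reconstructing a Star of Arbitrary Compactness}

By a \textit{star} we mean a lens with a regular centre and attractive gravity. That is, $r_{\min}=0$, the functions $A$ and $B$ are smooth in $x$ near and at $x=0$, $A(0)>0$, $B(0)=1$, and $A$ is nondecreasing. The set on which $A=A(0)$ is an interval $[0,x_c]$. If $x_c>0$ we call it a \textit{force-free core}, since static observers there are unaccelerated.

An example without such a core is the uniform-density star of radius $R>9M/4$, whose interior has
$$
\sqrt A=\frac32\sqrt{1-\frac{2M}R}-\frac12\sqrt{1-\frac{2Mr^2}{R^3}}
$$
and $B^{-1}=1-2Mr^2/R^3$. Here $AB\ne1$. If $R<3M$, the shell $R\le r<3M$ and a layer below the surface are hidden. Both assumptions of the Abel reconstruction \cite{GD} then fail.

For any star, $A\le1$ gives $V\ge(1-s)(x-b^2)$, so all zeros of $V$ lie in $x\le b^2$. Also $V=-u<0$ at the centre, and $K'(0)=1/A(0)>1$. Hence for all sufficiently small $b$, and for every speed, $V$ has exactly one zero and the orbit is regular.

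\subsubsection{Case 1: Infinitely many speeds}

Let $\mathcal V\subset[v_0,1]$ be an infinite set of speeds, with $v_0>0$. Suppose that two stars have the same deflection for $v\in\mathcal V$ and $0<b<b_0$, and that the first has no force-free core. Choose distinct values $s_n=1-v_n^2$, with $v_n\in\mathcal V$, that converge to some $s_*<1$.

If $K_1''$ vanished on an interval $(0,\delta)$, then $K_1(0)=0$ would make $A_1$ constant there. So there are arbitrarily small $x_*>0$ with $K_1''(x_*)\neq0$. Put $u_*=K_1(x_*)-s_*x_*$. For small $x_*$, the orbit $(s_*,u_*)$ has $b<b_0$ and is regular for both stars. For the first star it is nondegenerate, with pericentre $x_*$.

Near $(s_*,u_*)$ the smooth function $H_1-H_2$ vanishes on the segments $s=s_n$. By repeated use of Rolle's theorem, it vanishes together with all its $s$-derivatives on the segment $s=s_*$. Its whole Taylor series at $(s_*,u_*)$ is therefore zero. Result~\ref{R1} shows that the metrics agree for $x\ge x_*$, and letting $x_*\to0$ shows that they agree everywhere.

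\subsubsection{Case 2: Finitely many speeds}

Now let $s_1,\dots,s_N\in[0,1)$ be arbitrary. We set $M=1$ and consider stars that are Schwarzschild for $r\ge5/2$, that is, for $x\ge25/4$. For such a star $A\le1/5$ on $[6,25/4]$, so $K\ge30$ there. On $[25/4,9]$ the function $K$ decreases to $K(9)=27$. The whole interval $[6,9)$ is therefore hidden, and every orbit either misses it or crosses it completely.

For small $t>0$ let $t_j=3^jt$. To each subset $I\subset\{1,\dots,N\}$ assign the point
$$
(x_I,K_I)=(6,36)+\sum_{j\in I}t_j\,(1,s_j).
$$
We take $t$ so small that $x_I<25/4$ and $K_I/x_I>5$ for all $I$. If $j$ is the largest index at which $I$ and $I'$ differ, then
$$
|x_I-x_{I'}|>\frac{t_j}2,\qquad|K_I-K_{I'}|<\frac{3t_j}2 .
$$
So the $x_I$ are distinct, and all chords between these points have slope less than $3$. Since $K_I/x_I>3$, the ratios $x_I/K_I$ increase strictly with $x_I$. They are also less than $1/5$.

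For small $\epsilon>0$ we can therefore choose a smooth star of the above type, with $A'>0$ everywhere, such that $K=K_I$ on each of the disjoint intervals $[x_I,x_I+\epsilon]\subset[6,25/4)$. We choose $B$ so that $f$ takes the same constant value $f_0$ on all these intervals.

Let $h_1,h_2\in C_c^\infty(0,\epsilon)$ be nonzero and small in $C^1$. To \textit{modify} the interval $I$ means to add $h_1(x-x_I)$ to $K$ and $h_2(x-x_I)$ to $f$. This preserves $A'>0$ and $B>0$, and it changes no pericentre. For an orbit that crosses $[6,9)$, it changes $H$ by
$$
\int_0^\epsilon\bigg[\frac{f_0+h_2(y)}{\sqrt{c_I-sy+h_1(y)}}-\frac{f_0}{\sqrt{c_I-sy}}\bigg]dy,
$$
where $c_I=K_I-sx_I-u$. Define one star by modifying all intervals with $|I|$ even, and another by modifying all those with $|I|$ odd. The two stars differ in both $A$ and $B$. When $s=s_j$, adding or removing the index $j$ reverses the parity of $|I|$ and leaves $c_I$ unchanged. The total changes of $H$ are then equal, so the two stars have the same deflection at each of the $N$ speeds. Together with Case~1, this gives a sharp criterion.

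\begin{result}\label{R2}
Let $\mathcal V\subset[v_0,1]$ with $v_0>0$. If $\mathcal V$ is infinite, then for any $b_0>0$ the angles $\alpha(v,b)$ with $v\in\mathcal V$ and $0<b<b_0$ distinguish a star without a force-free core from every other star. If $\mathcal V$ is finite, there are two different smooth stars without force-free cores, with the same Schwarzschild exterior, that have the same $\alpha(v,b)$ for all $v\in\mathcal V$ and all $b$.
\end{result}

\subsubsection{Case 3: Stars with a force-free core}

Finally, let the first star have $x_c>0$, and let a second star have the same deflection for all speeds and impact parameters. We apply Result~\ref{R1} to orbits with $b\to0$. This gives $A_1=A_2$ everywhere. For these orbits $V=\ell$ holds exactly where $A=A(0)$, so $B_1=B_2$ for $x>x_c$. Thus $\delta f=f_2-f_1$ is a bounded function supported in the core.

Orbits with $x_0\ge x_c$ do not meet $\delta f$. An orbit with $x_0<x_c$ has $V=[1/A(0)-s](x-x_0)$ in the core, so that
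\begin{gather}
H_2-H_1=\frac{F(x_0)}{\sqrt{1/A(0)-s}},\label{core}\\
F(x_0)=\int_{x_0}^{x_c}\frac{\delta f\,dx}{\sqrt{x-x_0}}.\nonumber
\end{gather}
If no point of $(0,x_c)$ is hidden, each of them is the pericentre of a light ray. Then $F=0$, and Abel inversion gives $\delta f=0$.

Suppose instead that some $x_a\in(0,x_c)$ is hidden. Since $K$ increases on the core, there is a $y>x_c$ with $K(y)\le K(x_a)$, and so all of $[x_a,x_c]$ is hidden. Choose a small nonzero $F\in C_c^\infty(x_a,x_c)$ and set
$$
\delta f(x)=-\frac1\pi\int_0^\infty\frac{F'(x+t)}{\sqrt t}\,dt .
$$
This function is smooth, vanishes for $x\ge x_c$, and has $F$ as its transform in Eq.~\eqref{core}. The functions $A_2=A_1$ and $\sqrt{B_2}=\sqrt{B_1}+x\,\delta f$ define a different star, again with a regular centre. No pericentre lies in the support of $F$, so by Eq.~\eqref{core} no deflection angle changes. Combining this with Case~1, we obtain a complete classification.

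\begin{result}\label{R3}
A star is determined among all stars by its deflection angles at all speeds and impact parameters if and only if the interval $(0,x_c)$ contains no hidden point.
\end{result}

The exception does occur. An example is any star that is Schwarzschild for $r\ge5M/2$ and has $x_c>6M^2$, such as a sufficiently thin hollow shell. It also shows that nondegeneracy cannot be dropped from the statement about $B$ in Result~\ref{R1}.

\section{Summary and Conclusions}\label{sec4}

We have reconstructed a static, spherically symmetric metric from deflection angles without the condition $AB=1$ and without the monotonicity on which Abel inversion rests.

(i) The Taylor coefficients of the deflection angle at one orbit define the functional \eqref{Lambda}. On polynomials that stay bounded along the orbit, it is a constant multiple of integration over the azimuthal angle, Eq.~\eqref{moment}.

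(ii) For a lens of positive mass, these coefficients fix the pericentre and the function $A$ outside it. For a nondegenerate orbit they also fix $B$ (Result~\ref{R1}). The metric is given by Eqs.~\eqref{fourier}--\eqref{AB}. Since the region inside the pericentre plays no role, the result applies both to horizonless objects and to black holes with several photon spheres.

(iii) Infinitely many speeds, bounded away from zero, determine a star without a force-free core down to its centre, even if only small impact parameters are used. No finite set of speeds does so for all such stars (Result~\ref{R2}).

(iv) The only stars that the complete deflection data do not determine are those whose force-free core extends into a hidden shell. Even then, only $B$ inside the core is left undetermined (Result~\ref{R3}).

(v) These statements concern exact data and metrics for which the areal radius is a valid coordinate. The reconstruction uses derivatives of all orders, and we have not proved a stability estimate. The resolution that finitely many noisy measurements can achieve in a hidden shell remains an open question.

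\begin{thebibliography}{99}
\bibitem{Dyson} F.~W. Dyson, A.~S. Eddington and C. Davidson, Phil. Trans. R. Soc. A \textbf{220}, 291 (1920).
\bibitem{Virbhadra} K.~S. Virbhadra and G.~F.~R. Ellis, Phys. Rev. D \textbf{62}, 084003 (2000).
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002).
\bibitem{Shaikh} R. Shaikh, P. Banerjee, S. Paul and T. Sarkar, Phys. Rev. D \textbf{99}, 104040 (2019), arXiv:1903.08211.
\bibitem{CardosoPani} V. Cardoso and P. Pani, Living Rev. Relativ. \textbf{22}, 4 (2019).
\bibitem{Kulsrud} R. Kulsrud and A. Loeb, Phys. Rev. D \textbf{45}, 525 (1992).
\bibitem{GD} A. Ghosh and U. Debnath, \textit{An Abel-inversion formalism for spacetime metric reconstruction from light deflection}, arXiv:2609.16844.
\bibitem{Herglotz} G. Herglotz, Phys. Z. \textbf{8}, 145 (1907).
\bibitem{Firsov} O.~B. Firsov, Zh. Eksp. Teor. Fiz. \textbf{24}, 279 (1953).
\bibitem{KKS} J.~B. Keller, I. Kay and J. Shmoys, Phys. Rev. \textbf{102}, 557 (1956).
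\bibitem{Bogdanov} I.~V. Bogdanov, \textit{Classical inversion algorithms for spherically symmetric gravitational fields}, Teor. Mat. Fiz. \textbf{56}, 448 (1983).
\bibitem{KP} G. K\"alin and R.~A. Porto, JHEP \textbf{01}, 072 (2020), arXiv:1910.03008.
\bibitem{GM} M. Gerver and V. Markushevich, Geophys. J. R. Astron. Soc. \textbf{11}, 165 (1966).
\bibitem{HHL} A. Hendi, J. Henn and U. Leonhardt, Phys. Rev. Lett. \textbf{97}, 073902 (2006), arXiv:cond-mat/0605637.
\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, Ann. of Math. \textbf{194}, 1 (2021).
\bibitem{Nicoleau} F. Nicoleau, \textit{Inverse semiclassical scattering at fixed energy}, arXiv:2609.02175.
\bibitem{Jollivet} A. Jollivet, \textit{Inverse scattering at fixed energy for the multidimensional Newton equation in short range radial potentials}, arXiv:1210.6552.
\bibitem{Schmudgen} K. Schm\"udgen, J. Reine Angew. Math. \textbf{558}, 225 (2003), arXiv:math/0203207.
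\bibitem{PS} M. Putinar and C. Scheiderer, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5}, 137 (2006); M. Putinar and K. Schm\"udgen, \textit{Multivariate determinateness}, arXiv:0810.0840, Sec.~9.
\bibitem{SSW} K.~T. Smith, D.~C. Solmon and S.~L. Wagner, Bull. Amer. Math. Soc. \textbf{83}, 1227 (1977).
\bibitem{Natterer} F. Natterer, \textit{The Mathematics of Computerized Tomography} (Wiley, New York, 1986).
\bibitem{GS} I.~M. Gel'fand and G.~E. Shilov, \textit{Generalized Functions}, Vol.~1 (Academic Press, New York, 1964).
\bibitem{Berg} C. Berg and P.~H. Maserick, Illinois J. Math. \textbf{28}, 162 (1984).
\end{thebibliography}
\end{document}
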